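\documentclass{article}
\usepackage{amsmath,amssymb}

\title{\LARGE \textbf{On Longest Cycles of $k$-Connected Graphs\\ via Long Paths Outside Them}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C$ be a longest cycle of a $k$-connected graph $G$, and let $\overline{p}\geq0$ be the length of a longest path of $G-C$. We prove that (1) $|C|\geq(\overline{p}+2)\big(k-40(k\log_2(8\overline{p}+8))^{4/5}\big)$ and (2) $|C|\geq(\overline{p}+1)(k-10)/53$. The value $k(\overline{p}+2)$ is attained for all $k$ and $\overline{p}$. Hence (1) is asymptotically sharp when $\log\overline{p}=o(k^{1/4})$, and (2) is sharp up to a constant factor for every $\overline{p}$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and undefined terms are as in [2]. The length $|Q|$ of a path or cycle $Q$ is its number of edges. The minimum degree is denoted by $\delta$, the join of two graphs by $+$, and the logarithm to base 2 by $\log$. For a longest cycle $C$ of a non-hamiltonian graph $G$, let $\overline{p}$ and $\overline{c}$ be the lengths of a longest path and a longest cycle of $G-C$. In the definition of $\overline{c}$ only, a vertex and an edge count as cycles of lengths 1 and 2.

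A long path of $G-C$ offers long detours, which $C$ can resist only by being long itself. Nikoghosyan expressed this in two inequalities.\\

\noindent\textbf{Theorem A} [8]. $|C|\geq(\overline{p}+2)(\delta-\overline{p})$ and $|C|\geq(\overline{c}+1)(\delta-\overline{c}+1)$.\\

Both bounds eventually decrease as $\overline{p}$ and $\overline{c}$ grow, and the first is empty for $\overline{p}\geq\delta$. Connectivity stops the decrease. The next result, known as Jung's conjecture, was announced with an outline of proof in [5]. It was proved by Ma, Ning and Zhao [7] for $\delta\geq6k$ and by Hu and Liu in general.\\

\noindent\textbf{Theorem B} [4]. If $G$ is $k$-connected, $k\geq2$ and $\overline{p}\geq k-2$, then $|C|\geq k(\delta-k+2)$.\\

To see what remains, fix $d\geq k\geq2$ and $q\geq1$. Let $\phi(k,d,q)$ be the least value of $|C|$ over $k$-connected graphs with $\delta\geq d$ in which $G-C$ contains a path on $q$ vertices. If $d\geq k+q-1$, then Theorem B and the graphs $(t+1)K_{d-t+1}+K_t$ give $\phi=r(d-r+2)$, where $r=\min\{k,q+1\}$. If $d<k+q-1$, the natural example is $(k+1)K_q+K_k$, which gives $\phi\leq k(q+1)$. But Theorems A and B never give more than $(d+2)^2/4$, and the related bounds in [9] also stay bounded as $q$ grows. In this paper we treat this second range.\\

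\noindent\textbf{Theorem 1}. For $C$ a longest cycle of a non-hamiltonian $k$-connected graph, $k\geq2$,
$$
|C|\geq(\overline{p}+2)\Big(k-40\big(k\log(8\overline{p}+8)\big)^{4/5}\Big).
$$

\noindent\textbf{Theorem 2}. Under the same hypothesis, $|C|\geq(\overline{p}+1)(k-10)/53$.\\

\noindent\textbf{Corollary}. If moreover $G-C$ contains a path on $q\geq1$ vertices (for instance, $q=\overline{c}$), then
$$
|C|\geq(q+1)\Big(k-40\big(k\log(424q+424)\big)^{4/5}\Big).
$$

Thus the factors $\delta-\overline{p}$ and $\delta-\overline{c}+1$ of Theorem A can be replaced by $(1-o(1))k$, even for exponentially long paths and cycles. Throughout the second range, $\phi=(1-o(1))k(q+1)$ when $k\to\infty$ and $\log q=o(k^{1/4})$, and $\phi=\Theta(kq)$ for all $q$ when $k\geq11$. For example, when $\delta=k$ and $\overline{p}=k-2$, the bound of about $k^2/4$ from Theorem B becomes the asymptotically sharp $(1-o(1))k^2$. The constants are not optimized, and Theorem 1 has content only for very large $k$.

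Our main tool also bears on the relative length of paths and cycles. Following Bondy and Locke [1], Locke [6] showed that a $k$-connected graph with a path of length $l$ has a cycle of length at least $\frac{2k-4}{3k-4}l$. As far as we know, it is open whether the best such factor tends to 1. It does for paths of subexponential length.\\

\noindent\textbf{Theorem 3}. A $k$-connected graph, $k\geq2$, with a path on $n$ vertices has a cycle of length at least $n\big(1-2(1+\ln n)/k\big)$.\\

The statement one would most like is $|C|\geq(k-2)(\overline{p}+2)$ for all $k$ and $\overline{p}$. We can neither prove nor disprove it. Two examples at the end show that the constant 2 could not be lowered, and that even a bound $(1-o(1))k(\overline{p}+2)$, uniform in $\overline{p}$, would settle the question just mentioned.

Several ideas below come from earlier work. Lemma 1 builds on P\'osa's rotations [10], and Lemma 2 on the vines of Dirac [3] and Bondy and Locke [1]. Lemma 4 extends the counting of Lemma 1 of [8], with attachments grouped into runs much as in [4]. The only quoted results used in the proofs are Menger's theorem and the first inequality of Theorem A.

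\section{Terminology}

For vertices $x,y$ of a path $Q$, let $Q[x,y]$ be the subpath between them. Two vertices $a,b$ are \emph{$s$-linked} in a graph $F$ if no set of fewer than $s$ vertices of $F-\{a,b\}$ separates them. A \emph{$k$-fan} from $u$ to a subgraph consists of $k$ paths from $u$ that share only $u$ and meet the subgraph only in their last vertices.

We shall contract paths to single vertices. A path or cycle of the contracted graph can be \emph{expanded} to one of the original graph that is at least as long, by replacing the new vertex with a suitable subpath.

\section{Special definitions}

Let $G$ be $k$-connected, $k\geq2$, and let $C$ be a longest cycle of $G$. Let $P$ be a longest path of $G-C$, and assume that it has $p=\overline{p}+1\geq2$ vertices. We identify these with $1,\dots,p$ in their order on $P$, so that subpaths of $P$ are intervals. Let $H$ be the component of $G-C$ containing $P$, and let $X$ be the set of vertices of $C$ with a neighbor in $H$.\\

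\noindent\textbf{Definition 1} $\{$leg; foot; $\ell(x,x')\}$. A \emph{leg} from $x\in X$ is a path from $x$ to a vertex of $P$, called its \emph{foot}, with all inner vertices in $H-P$. For distinct $x,x'\in X$, let $\ell(x,x')$ be the largest number of inner vertices of an $(x,x')$-path whose inner vertices all lie in $H$. Since $C$ is longest, both arcs of $C$ between $x$ and $x'$ have length at least $\ell(x,x')+1$.\\

\noindent\textbf{Definition 2} $\{\Phi_u;\ \Upsilon_u(f)\}$. Since $|C|>\delta\geq k$, we can fix a $k$-fan from each $u\in V(P)$ to $C$. Split each of its paths at the last vertex $f$ on $P$. The second part is a leg with foot $f$. The first part is a $(u,f)$-path in $H$, denoted by $\Upsilon_u(f)$. Let $\Phi_u$ be the set of these feet other than $u$.\\

\noindent\textbf{Definition 3} $\{$selection; matched; $w(x,x')\}$. A \emph{selection} is a family of sets $S_u$ $(u\in V(P))$ with $u\in S_u\subseteq\Phi_u\cup\{u\}$. Its \emph{defect} is $\max_u|\Phi_u- S_u|$. Vertices $u,u'$ of $P$ are \emph{matched} by $x,x'\in X$ if there are two disjoint legs, one from each of $x,x'$, such that one has its foot in $S_u$ and the other in $S_{u'}$. If $x,x'$ have disjoint legs, let $w(x,x')$ be the largest value of $|u-u'|$ over the pairs matched by them.\\

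\noindent\textbf{Definition 4} $\{$window; route$\}$. Fix an integer $s\geq5$. A \emph{window for $u$} is a subpath of $P-u$ containing at least $s^2+s$ vertices of $\Phi_u$. A \emph{route} is a path on vertices of $P$ whose edges belong to $P$, except for at most two \emph{jumps}, which need not be edges of $G$. The $i$-th jump joins a vertex $u_i$ to an end of a window $\Omega_i$ for $u_i$, and $\Omega_i$ is a subpath of the route. If there are two jumps, then $u_1\neq u_2$, and the two windows are disjoint and contain neither $u_1$ nor $u_2$.

\section{Preliminaries}

\textbf{Lemma 1}. Let $R$ be an $(a,b)$-path on $n$ vertices in a graph $F$, and let $E_0\subseteq E(R)$. Suppose that $a,b$ are $s$-linked in $F$, where $s>2|E_0|$, and put $\eta=2(1+\ln n)/(s-2|E_0|)$. If $(1-\eta)n>2$, then $F$ has a cycle of length at least $(1-\eta)n$ containing $E_0$.\\

\noindent\textbf{Lemma 2}. Let $R$ be an $(a,b)$-path in a graph $F$, with $|R|\geq2$. If $a,b$ are 5-linked in $F$, then some cycle of $F$ contains at least $|R|/13$ edges of $R$.\\

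\noindent\textbf{Lemma 3}. Suppose that $\eta=2(1+\ln 3p)/(s-4)\leq1/6$ and that $x,x'\in X$ have disjoint legs with feet $f,f'$. If a route with ends $f,f'$ has $N$ vertices outside its windows, then $\ell(x,x')\geq(1-2\eta)N$.\\

\noindent\textbf{Lemma 4}. Let a selection of defect at most $d$ be given, and let $0<\theta\leq1$. If $\ell(x,x')\geq\theta(w(x,x')+1)$ for all $x,x'\in X$ having disjoint legs, then $|C|\geq\theta(k-d)p$.

\section{Proofs}

\textbf{Proof of Lemma 1}. Put $T=\lfloor\eta n\rfloor$, so that $n-T\geq3$. Suppose that no cycle containing $E_0$ has length at least $n-T$. We consider paths $Q$ starting at $b$ and call the other end the \emph{tip}. There are three moves, each allowed only if it deletes no edge of $E_0$:
\begin{itemize}
\item delete the tip;
\item append a neighbor of the tip that is not on $Q$;
\item if the tip $y$ has a neighbor $z$ on $Q$ whose successor $z^+$ is not $y$, replace $zz^+$ by $zy$, so that $z^+$ becomes the tip.
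\end{itemize}
A move deletes at most one edge, and this edge is incident with the new tip. It adds at most one vertex, and this vertex is the new tip.

For $0\leq t\leq T$, a \emph{$t$-sequence} is a sequence of paths, obtained from $R$ by successive allowed moves, each having at least $n-t$ vertices. Let $Y_t$ be the set of tips occurring in $t$-sequences. Then $a\in Y_0\subseteq\dots\subseteq Y_T$. By our supposition, $b$ neither belongs to $Y_T$ nor has a neighbor there.

A \emph{$t$-segment} is a maximal subpath of $R$ with all vertices in $Y_t$. It is \emph{ordinary} if it is incident with no edge of $E_0$. Let $\beta_t$ be the number of ordinary $t$-segments.\\

\textbf{Claim 1}. $s\leq2\beta_t+2|E_0|$.\\

Proof. Let $z\notin Y_t$ be adjacent to the tip of a path $Q$ of a $t$-sequence. Then $z$ lies on $Q$, since otherwise it could be appended. As $z$ is never a tip, it is an inner vertex of $R$. Suppose that neither neighbor of $z$ on $R$ is in $Y_t$. Then both edges of $R$ at $z$ belong to $Q$. So $z^+$ is one of these neighbors and is not the tip. The third move must be forbidden, that is, $zz^+\in E_0$.

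Thus $z$ is next on $R$ to a $t$-segment, or is an end of an edge of $E_0$ disjoint from $Y_t$. Each edge of $E_0$ is incident with at most one $t$-segment. Hence there are at most $2\beta_t+2|E_0|$ such vertices $z$, and together they separate $a$ from $b$. \quad$\square$\\

For a segment $B$, let $\tau(B)$ be the least $j$ such that $Y_j$ meets $B$.\\

\textbf{Claim 2}. An ordinary $t$-segment $B$ has at least $t-\tau(B)+1$ vertices.\\

Proof. Take a $\tau(B)$-sequence having a tip in $B$, and let $Q$ be its first path whose tip $y$ is in $B$. No earlier tip lies in $B$ or next to $B$ on $R$. So $Q$ contains all edges of $R$ incident with $B$, except possibly one edge at $y$; if $y=a$, then $Q=R$. It follows that $Q$ ends with a subpath of $R$ that starts at a vertex $z\notin Y_t$ and runs inside $B$ to $y$. At most $|V(B)|$ deletions make $z$ the tip. Therefore $\tau(B)+|V(B)|>t$. \quad$\square$\\

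Fix $j\geq0$, and consider the pairs $(t,B)$ in which $B$ is an ordinary $t$-segment with $t-\tau(B)=j$. Distinct pairs have disjoint segments. Indeed, if $(t,B)$ and $(t',B')$ are such pairs, $t\leq t'$ and $B$ meets $B'$, then $B\subseteq B'$. Hence $\tau(B')\leq\tau(B)$, which gives $t'=t$ and $B'=B$. By Claim 2 there are at most $n/(j+1)$ such pairs. Summing over $j$ and using Claim 1, we get
$$
(T+1)(s-2|E_0|)\leq2\sum_{t=0}^T\beta_t\leq2\sum_{j=0}^T\frac{n}{j+1}\leq2n(1+\ln n).
$$
So $T+1\leq\eta n$, a contradiction. \quad$\square$\\

\noindent\textbf{Proof of Lemma 2}. If $ab\in E(F)$, take $R+ab$. Otherwise fix five internally disjoint $(a,b)$-paths. Order $R$ from $a$ to $b$. An \emph{ear} is a path with two distinct ends on $R$ and no inner vertex on $R$; its earlier end is its start.

Let $E_1$ be an ear that starts at $a_1=a$ and has its other end $b_1$ as late as possible. While $b_i\neq b$, let $E_{i+1}$ be an ear that starts at some $a_{i+1}<b_i$ and has its other end $b_{i+1}$ as late as possible. No vertex separates $a$ from $b$. Hence $b_1$ is not the successor of $a$, and $b_1<b_2<\dots<b_n=b$ for some $n$. By the maximal choices, $a_{i+2}\geq b_i$, and the ears have disjoint interiors. So the cycles $D_i=R[a_i,b_i]\cup E_i$ cover $E(R)$, and $D_i,D_j$ are disjoint for $j\geq i+3$.

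No ear starts before $b_{j-1}$ and ends after $b_j$, and $R[b_{j-1},b_j]\subseteq D_j$. Consequently
$$
D_j\ \mbox{ separates }\ D_i\ \mbox{ from }\ D_l\quad\mbox{whenever}\quad i+3\leq j\leq l-3. \eqno(1)
$$
For the same reason, and by the choice of $b_1$, each of the five paths has an inner vertex on every $D_i$ with $i<n$. For $i+3<n$, choose in the interior of each of them a minimal subpath from $D_i$ to $D_{i+3}$, called a \emph{link}.

Fix a residue $r$ modulo 6. The cycles $D_i$ with $i<n$ and $i\equiv r\pmod 3$ form a chain, with five disjoint links between consecutive members. By (1), the interiors of these links avoid one another and all cycles of the chain. Call $D_i$ \emph{chosen} if $i\equiv r\pmod6$. We construct two cycles that together cover all chosen cycles. This is trivial if the chain has at most one member.

Let $D$ be a chosen cycle with links on both sides. List its vertices in cyclic order from any starting point. Let $y_1<\dots<y_5$ be the ends of the links on one side and $z_1<\dots<z_5$ those on the other side, named so that $y_3\leq z_3$. Delete the edges and inner vertices of the arcs $y_1y_2$ and $z_4z_5$. Two disjoint paths remain, each joining some $y_i$ to some $z_j$. The same is true for the arcs $y_2y_3$ and $z_3z_4$. Every edge of $D$ survives in one of these two options. If $D$ has links on one side only, the two options are to delete the arc $y_1y_2$ or the arc $y_2y_3$.

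Take the first option on all chosen cycles, or the second on all of them. This selects two links between any two consecutive cycles of the chain. On an unchosen inner cycle, join the two incoming links to the two outgoing ones by disjoint paths, which exist by Menger's theorem. On an unchosen end cycle, join its two links by an arc. Each option yields a single cycle.

The twelve cycles obtained from the six residues, together with $D_n$, cover $E(R)$. \quad$\square$\\

\noindent\textbf{Proof of Lemma 3}. Let $F$ be the subgraph of $G$ induced by $V(H)\cup\{x,x'\}$, with the edge $xx'$ added. The route, the two legs and $xx'$ form a cycle $Z$ in $F$ with the jumps added. If there is no jump, then $\ell(x,x')\geq N$. Suppose first that there are two jumps. Let $\mathcal T$ consist of $s^2+s$ paths $\Upsilon_{u_1}(g)$ with $g\in\Phi_{u_1}\cap V(\Omega_1)$.\\

\textbf{Claim 3}. There is a subpath $\omega$ of $\Omega_2$ such that $s$ members of $\mathcal T$ avoid $\omega$, and no set of fewer than $s$ vertices outside $V(\omega)\cup\{u_2\}$ separates $u_2$ from $\omega$ in $H$.\\

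Proof. Split $\Omega_2$ into subpaths $\omega_1,\dots,\omega_s$, each containing at least $s$ vertices of $\Phi_{u_2}$. If some $\omega_i$ is avoided by $s$ members of $\mathcal T$, take $\omega=\omega_i$. Otherwise we can pick $s^2+s-s(s-1)=2s$ members that meet every $\omega_i$. Let $\omega$ be the shortest initial part of $\omega_1$ meeting $s$ of them. The other $s$ avoid $\omega$.

Consider a set of fewer than $s$ vertices, not containing $u_2$. It misses $\Upsilon-u_1$ for one of the $s$ picked members $\Upsilon$ that meet $\omega$. It also misses some $\omega_i$, and some path $\Upsilon_{u_2}(g)$ with $g$ in this $\omega_i$. These three paths connect $u_2$ to $\omega$. \quad$\square$\\

Contract $\Omega_1$ to a vertex $w_1$ and $\omega$ to a vertex $w_2$, and add the edge $u_2w_2$. In $Z$, delete the first jump, and replace the second jump and the part of $\Omega_2$ between it and $\omega$ by $u_2w_2$. We obtain a $(u_1,w_1)$-path containing $xx'$ and $u_2w_2$. It has at least $N+3$ vertices. It has at most $3p$, because no path of $H$ has more than $p$ vertices. Its ends are $s$-linked by Claim 3. Lemma 1 gives a cycle through $xx'$ and $u_2w_2$ of length at least $(1-\eta)(N+3)$.

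Expand $w_1$ and delete $u_2w_2$ from this cycle. The result is a $(u_2,w_2)$-path through $xx'$ in the graph obtained from $F$ by contracting $\omega$. It has at most $2p+2\leq3p$ vertices, and its ends are $s$-linked by Claim 3. Apply Lemma 1 again and expand $w_2$. We get a cycle of $F$ through $xx'$ of length at least $(1-\eta)^2(N+3)$. Hence
$$
\ell(x,x')\geq(1-2\eta)(N+3)-2\geq(1-2\eta)N.
$$
If there is only one jump, contract its window and apply Lemma 1 once. \quad$\square$\\

\noindent\textbf{Proof of Lemma 4}. Call $x,y\in X$ \emph{tied} if they have no disjoint legs. In particular, each vertex is tied to itself.\\

\textbf{Claim 4}. If $x,y$ are tied and $L$ is a leg from $x$, then $y$ has a leg with the same foot that avoids every leg disjoint from $L$.\\

Proof. Let $x\neq y$. By Menger's theorem, some vertex $z$ of $H$ lies on all legs from $x$ and from $y$. Follow any leg from $y$ up to $z$, and then follow $L$. The part before $z$ meets neither the part of $L$ after $z$ nor any leg avoiding $z$, since otherwise $y$ would have a leg avoiding $z$. \quad$\square$\\

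By Claim 4, being tied is an equivalence relation. It has at least two classes, since $G$ is 2-connected and $p\geq2$. Split $X$, in its cyclic order on $C$, into maximal runs $X_1,X_2,\dots$ of consecutive tied vertices, with indices read cyclically.

For each $u$, Definition 2 provides at least $k-d$ legs with feet in $S_u$, any two of which share at most $u$. Call them the \emph{legs of $u$}. Let $A_j$ be the set of those $u$ having a leg that starts in $X_j$. Suppose two legs of $u$ start in $X_j$. Then the vertex $z$ in the proof of Claim 4 must be $u$, and so all legs from $X_j$ have foot $u$. For given $j$, this happens for at most one $u$. Therefore
$$
(k-d)p\leq\sum_j\big(|A_j|+|X_j|-1\big). \eqno(2)
$$

Let $x$ be the last vertex of $X_j$ and $x'$ the first vertex of $X_{j+1}$. Put $w=w(x,x')$.\\

\textbf{Claim 5}. Let $L,L'$ be legs from $X_j$ and $X_{j+1}$, respectively, that meet at most in a common foot. Let $L''$ be a leg from $X_j\cup X_{j+1}$ whose foot $f$ is not a common foot of $L,L'$. Then $x,x'$ have disjoint legs, one with foot $f$ and the other with the foot of $L$ or of $L'$.\\

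Proof. By Claim 4, we may assume that $L''$ starts where $L$ or $L'$ does. Follow $L''$ back from $f$ to the first vertex $z$ on $L\cup L'$. It lies on only one of them, say $L$. Then $L$ up to $z$, followed by $L''$ from $z$, is a leg disjoint from $L'$. By Claim 4, the two starting points can be moved to $x$ and $x'$. \quad$\square$\\

\textbf{Claim 6}. $2w\geq|A_j|+|A_{j+1}|-4$.\\

Proof. We may assume that $U=A_j\cup A_{j+1}$ is nonempty. Put $a=\min U$ and $b=\max U$. Take legs $L_a,L_b$ from $X_j\cup X_{j+1}$ with feet $f_a\in S_a$ and $f_b\in S_b$. Put $I=(A_j\cap A_{j+1})-\{f_a,f_b\}$. By Claim 5, every $u\in I$ is matched with $a$ and with $b$. So, if $I\neq\emptyset$,
$$
2w\geq(\max I-a)+(b-\min I)\geq|U|+|I|-2\geq|A_j|+|A_{j+1}|-4.
$$
Let $I=\emptyset$, and start from any disjoint legs from $x,x'$. Claim 5, applied with $L_a$, gives disjoint legs with feet $f_a$ and some $g$. Applied again with $L_b$, it gives disjoint legs with feet $f_b,f_a$ or $f_b,g$. So either $a,b$ are matched, or both are matched with $g$. Hence $2w\geq b-a\geq|U|-1\geq|A_j|+|A_{j+1}|-3$. \quad$\square$\\

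By Claim 6, the arc of $C$ from $x$ to $x'$ has length at least
$$
\ell(x,x')+1\geq\theta(w+2)\geq\frac{\theta}{2}\big(|A_j|+|A_{j+1}|\big).
$$
The arc spanned by $X_j$ has length at least $|X_j|-1$. Summing over $j$ and using (2), we obtain the result. \quad$\square$\\

\noindent\textbf{Proof of Theorem 1}. Put $p=\overline{p}+1$, $\lambda=\log 8p$ and $\varepsilon=3(\lambda^4/k)^{1/5}$. It suffices to prove that $|C|\geq(1-13\varepsilon)k(p+1)$, so let $\varepsilon<1/13$. If $\overline{p}\leq\varepsilon k$, the result follows from Theorem A, since $\delta\geq k$. Thus we may assume that $p>\varepsilon k\geq1/\varepsilon$. Then $p\geq(1-\varepsilon)(p+1)$ and $\lambda/\varepsilon\geq78$. Put
$$
s=\lceil2\lambda/\varepsilon\rceil,\qquad m=3s^2,\qquad M=\lceil4m\lambda/\varepsilon\rceil,\qquad\nu=M+m.
$$
We have $1+\ln3p\leq3\lambda/4$ and $s-4\geq3\lambda/(2\varepsilon)$, so $\eta\leq\varepsilon$ in Lemma 3. Also $s\leq2.02\lambda/\varepsilon$, which gives $\nu\leq50(\lambda/\varepsilon)^3$. Hence
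$$
4\nu\lambda/\varepsilon\leq200\lambda^4/\varepsilon^4\leq\varepsilon k. \eqno(3)
$$

The \emph{dyadic intervals} are obtained from $\{1,\dots,2^{\lceil\log p\rceil}\}$ by repeated halving. Any two of them are nested or disjoint. A \emph{cell} of $u$ is a maximal dyadic interval containing at most $M$ vertices of $\Phi_u$. Call $f\in\Phi_u$ \emph{good for $u$} if\\

\textbf{(a1)} \quad the cell of $u$ containing $f$ has at least $m$ vertices of $\Phi_u$ on each side of $f$;\\

\textbf{(a2)} \quad on each side of $f$, at least $\nu$ vertices of $\Phi_u$ lie within distance $\varepsilon|u-f|$ of $f$.\\

Let $S_u$ consist of $u$ and the vertices good for $u$.\\

\textbf{Claim 7}. This selection has defect at most $2\varepsilon k$.\\

Proof. At most $\lambda k/M$ dyadic intervals contain more than $M$ vertices of $\Phi_u$. Every cell is a half of one of them, unless there is only one cell. Since $M\leq k$, there are at most $2\lambda k/M$ cells. So (a1) fails for at most $4m\lambda k/M\leq\varepsilon k$ vertices.

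Let $d_1<\dots<d_h$ be the distances from $u$ of the vertices of $\Phi_u$ on one side of $u$. The $j$-th of these vertices satisfies (a2) if $\nu<j\leq h-\nu$ and $d_{j+\nu}/d_{j-\nu}\leq1+\varepsilon$. The product of all these ratios telescopes and is at most $p^{2\nu}$. As $\log(1+\varepsilon)\geq\varepsilon$, condition (a2) fails on this side at most $2\nu+2\nu(\log p)/\varepsilon\leq2\nu\lambda/\varepsilon$ times. Now add the two sides and use (3). \quad$\square$\\

Let $f$ be good for $u$, with cell $J$. By (a2), the interval $I$ of vertices of $P$ within distance $\varepsilon|u-f|$ of $f$ contains $J$, and contains at least $m$ vertices of $\Phi_u$ on each side of $J$. Also $u\notin I$. Thus the two parts of $J-f$ and the two parts of $I-J$ are windows for $u$. We call them the left and right \emph{inner} and \emph{outer} windows at $f$. Since $(m-1)/2\geq s^2+s$, each of them still contains a window after any one vertex is deleted.\\

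\textbf{Claim 8}. Let $x,x'\in X$ have disjoint legs, and put $w=w(x,x')$. Then $\ell(x,x')\geq(1-2\varepsilon)(1-8\varepsilon)(w+1)$.\\

Proof. Take $u<u'$ with $u'-u=w$, and disjoint legs from $x,x'$ with feet $f\in S_u$ and $f'\in S_{u'}$. The pairs $\{f,f'\}$, $\{u,f'\}$ and $\{f,u'\}$ are matched as well. Hence $|u-f|\leq2w$ and $|u'-f'|\leq2w$. Put $\rho=2\varepsilon w$. When $f\neq u$, the cell $J$ of $u$ containing $f$ and the windows at $f$ lie within distance $\rho$ of $f$. When $f'\neq u'$, the same holds for $f'$ and the cell $J'$ of $u'$ containing it.

Let $g<g'$ be the two feet. By Lemma 3, it suffices to find a route with ends $g,g'$ that contains, outside its windows, all but at most $4\rho$ vertices of $P[u,u']$.\\

\textbf{Case 1}. $g\leq u+2\rho$ and $g'\geq u'-2\rho$.\\

Take $P[g,g']$.

In the remaining cases we may assume, by symmetry, that $g>u+2\rho$. In particular, $f$ is good for $u$.\\

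\textbf{Case 2}. $f'\geq u'-2\rho$.\\

In the right inner window at $f$, choose a window $\Omega$ avoiding $f'$. It lies between $g$ and $g'$, or to the right of $g'$. Go from $g$ left to $u$, jump to the end of $\Omega$ farther from $g'$, and go along $P$ to $g'$. A vertex of $P[u,u']$ that is missed or lies in $\Omega$ is either to the right of $f'$, or distinct from $f$ and within distance $\rho$ of $f$. There are at most $4\rho$ such vertices.

From now on $f'<u'-2\rho$, so $f'$ is good for $u'$. In each case below, the vertices of $P[u,u']$ that are missed or lie in windows are distinct from $f,f'$ and within distance $\rho$ of one of them. So again there are at most $4\rho$.\\

\textbf{Case 3}. $f>u'$.\\

Go from $f'$ right to $u'$. Jump to the right end of the left inner window at $f'$, and go left to $u$. Jump to the right end of the right inner window at $f$, and go left to $f$.\\

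\textbf{Case 4}. $f\leq u'$ and $J\cap J'=\emptyset$.\\

The inner windows $\Omega$ at $f$ and $\Omega'$ at $f'$ that face each other are disjoint. They are the two end parts of the interval strictly between $g$ and $g'$. Go from $g$ left to $u$, and jump to the end of $\Omega$ next to $f$. Traverse this interval to the end of $\Omega'$ next to $f'$. Jump to $u'$, and go left to $g'$.\\

\textbf{Case 5}. $f\leq u'$, and $J,J'$ are nested.\\

Now $|f-f'|\leq\rho$, so all windows at $f$ and $f'$ lie strictly between $u$ and $u'$. Suppose that $J\subseteq J'$; the other possibility is its mirror image. Let $\Omega'$ be the left outer window at $f'$. In the left inner window at $f$, choose a window $\Omega$ avoiding $f'$. It lies in $J'$, either to the left of $g$ or between $g$ and $g'$. Go from $g$ along $P$ to the farther end of $\Omega$, and jump to $u$. Go right to the right end of $\Omega'$, jump to $u'$, and go left to $g'$. All missed vertices of $P[u,u']$ lie in $J'$. \quad$\square$\\

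By Claims 7 and 8 and Lemma 4,
$$
|C|\geq(1-2\varepsilon)^2(1-8\varepsilon)kp\geq(1-13\varepsilon)k(p+1). \qquad\square
$$

\noindent\textbf{Proof of Theorem 2}. Since $|C|>k$, we may assume that $k\geq11$ and $p=\overline{p}+1\geq2$. Obtain $S_u$ from $\Phi_u\cup\{u\}$ by removing, on each side of $u$, the five vertices farthest from $u$, or all of them if there are fewer. The defect is at most 10.

Let $x,x'$ have disjoint legs with feet $f\in S_u$ and $f'$, respectively, and put $\ell=\ell(x,x')$. We claim that
$$
|u-f|\leq26(\ell-1). \eqno(7)
$$
We may assume that $u<f$. Let $f_1<\dots<f_5$ be the removed vertices to the right of $u$. After $P[f_1,f_5]$ is contracted in $H$, the new vertex is 5-linked to $u$. By Lemma 2 and expansion, $H$ has a cycle $D$ containing at least $(f_1-u)/13$ edges of $P[u,f_1]$. No inner vertex of $P[u,f_1]$ separates its ends in $H$. So this path lies in a single block $B$ of $H$, and $D\subseteq B$.

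Both neighbors of $f$ on $P$ belong to $B$. Follow the leg from $x$ until it first meets $B$. Follow the leg from $x'$, and then $P$ towards $f$, until $B$ is first met. These two paths are disjoint. Since $B$ is 2-connected, they extend to disjoint paths ending on $D$. Joining them by the longer arc of $D$ gives $\ell\geq|D|/2+1$, and (7) follows.

If also $f'\in S_{u'}$, then (7) holds for $u'$ and $f'$ too, and clearly $|f-f'|\leq\ell-1$. Hence $w(x,x')\leq53(\ell-1)$. Apply Lemma 4 with $\theta=1/53$. \quad$\square$\\

\noindent\textbf{Proof of the Corollary}. If $\overline{p}+1\geq53(q+1)$, use Theorem 2. Otherwise $8\overline{p}+8\leq424(q+1)$ and $\overline{p}+2\geq q+1$, and Theorem 1 applies. \quad$\square$\\

\noindent\textbf{Proof of Theorem 3}. If the bound is at most 2, any cycle will do. Otherwise apply Lemma 1 with $s=k$ and $E_0=\emptyset$. \quad$\square$\\

\noindent\textbf{Example 1}. Let $k>s\geq1$ and $m\geq1$. The graph $(s+1)K_m+K_s$ has a Hamilton path and $q=(s+1)(m+1)-1$ vertices. Take $k+1$ copies of it and an independent set $S\cup Z$ of new vertices, with $|S|=k-s$ and $|Z|=s$. Join $S$ to all vertices of the copies, and join $Z$ to their parts $K_s$.

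This graph is $k$-connected. Indeed, deleting fewer than $k$ vertices leaves some copy intact. It also leaves either a vertex of $S$, or a vertex of $Z$ and a vertex of each $K_s$.

A path within a copy that has $j$ ends in $K_s$ misses at least $j$ of the cliques $K_m$. Hence $|C|\leq k(q+1)-2sm$. Also $C$ misses a whole copy, so $\overline{p}+2\geq q+1$. Thus
$$
\frac{|C|}{\overline{p}+2}\leq k-\frac{2sm}{(s+1)(m+1)},
$$
and the subtracted term is arbitrarily close to 2 for large $s$ and $m$.\\

\noindent\textbf{Example 2}. Let $F$ be $(k+1)$-connected, with circumference $c$ and a path on $n$ vertices starting at $v$. Fix neighbors $y_1,\dots,y_k$ of $v$. Take $k+1$ copies of $F-v$ and new vertices $x_1,\dots,x_k$, and join $x_i$ to all copies of $y_i$. The resulting graph is $k$-connected.

A $(y_i,y_j)$-path of $F-v$ has at most $c-1$ vertices, so $|C|\leq kc$. Some copy is missed by $C$, so $\overline{p}+2\geq n$. A bound $|C|\geq(1-o(1))k(\overline{p}+2)$, uniform in $\overline{p}$, would therefore give $c\geq(1-o(1))n$ for every such $F$.

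\end{document}
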